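\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\dom}{\mathsf{dom}}
\newcommand{\kernel}{\mathsf{ker}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\stw}{\mathsf{stw}}
\newcommand{\ghw}{\mathsf{ghw}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\pCSP}{\textup{p-CSP}}
\newcommand{\pPHom}{\textup{p-PHom}}
\newcommand{\FPT}{\textup{FPT}}
\newcommand{\W}{\textup{W[1]}}
\newcommand{\class}[1]{\mathbb{#1}}
\newcommand{\K}{\mathcal{K}}

\title{Tractability Beyond Treewidth for\\ Left-Hand Side Restricted Promise CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study the promise homomorphism problem with restricted left-hand side: given structures $A\to B$ from a fixed class of pairs of bounded arity and a structure $X$, distinguish $B\to X$ from $A\not\to X$. The problem is fixed-parameter tractable if a structure of bounded treewidth can always be placed between $A$ and $B$. Asimi, Barto and Dalmau asked whether it is \W-hard in all other cases, as it is for $A=B$ by Grohe's theorem. We answer this in the negative (unless $\FPT=\W$), with a class of pairs of undirected graphs which has no such intermediate structures and is solvable in polynomial time. The main tool is a pair of reductions showing that every hypergraph-restricted CSP of unbounded arity is equivalent to a promise problem on graphs. We also show that every homomorphism-closed class which solves the promise problem for a pair is at least as hard, under linear-time reductions, as a conjunctive query between $A$ and $B$. Hence, under the non-uniform version of $\FPT\neq\W$, treewidth is the exact criterion for algorithms whose answers are preserved under homomorphisms.
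\end{abstract}

\section{Introduction}

Evaluating a Boolean conjunctive query over a database, and solving a constraint satisfaction problem (CSP), both amount to deciding whether a structure $A$ has a homomorphism to a structure $X$, written $A\to X$. When $A$ ranges over a fixed class and $X$ is arbitrary, the problem is called a \emph{left-hand side restricted}, or \emph{uniform}, CSP. For recursively enumerable (r.e.) classes of bounded arity its complexity is known. It is solvable in polynomial time if the cores of the class have bounded treewidth \cite{DKV02}, and otherwise it is \W-hard, with the size of $A$ as the parameter \cite{Grohe07}.

Asimi, Barto and Dalmau \cite{ABD24} introduced the promise version of this problem. A \emph{template} $\class{T}$ is an r.e.\ class of pairs $(A,B)$ of bounded arity with $A\to B$. Given such a pair and a structure $X$, the problem $\pPHom(\class{T})$ is to accept if $B\to X$ and to reject if $A\not\to X$. Pairs of cliques yield the problem of approximating the clique number, which is \W-hard for constant and even almost polynomial ratios \cite{Lin21,KK22}.

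A \emph{sandwich} for $(A,B)$ is a structure $C$ with $A\to C\to B$. Testing whether $C\to X$ solves the promise problem, so a template is fixed-parameter tractable (fpt) if its pairs have sandwiches of bounded treewidth. This is the only tractability condition in \cite{ABD24}. That paper also extends Grohe's hardness proof to a sufficient condition for \W-hardness of templates, and leaves open whether the two regimes meet \cite[Section~4.1]{ABD24}.

\smallskip
This is the question we settle: \emph{is $\pPHom(\class{T})$ \W-hard for every template $\class{T}$ whose pairs do not have sandwiches of bounded treewidth?}
\smallskip

To state our results, we recall what is known for unbounded arity. There, tractability extends beyond treewidth, and also beyond generalized hypertree width $\ghw$. Write $\CSP(H)$ for the CSP whose constraint scopes are the edges of a hypergraph $H$, and $\pCSP(\class{H})$ for its parameterized version over a class $\class{H}$.

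\begin{theorem}[\cite{GM14,Marx13}]\label{thm:known}
\begin{enumerate}
\item For an instance $\Phi$ of $\CSP(H)$, a solution can be found, or shown not to exist, in time $\|\Phi\|^{\rho^*(H)+O(1)}$, where $\rho^*(H)$ is the fractional edge cover number of $H$.
\item If $\class{H}$ has bounded submodular width, then $\pCSP(\class{H})$ is fpt.
\end{enumerate}
\end{theorem}

Feier \cite{Feier22} showed how to use results of this kind as black boxes for ontology-mediated queries. She extracts a uniform CSP from the query, by passing to databases that are sufficiently low in the homomorphism order, and reduces this CSP to the query by a product construction. We carry this approach over to promise problems in Main Result~3. We also show that these problems contain uniform CSPs of unbounded arity even when all the structures involved are graphs. This leads to a negative answer to the question, unless $\FPT=\W$.

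\smallskip
\textbf{Main Result 1.} There is a template of undirected graphs which does not have sandwiches of bounded treewidth, and whose promise problem is solvable in polynomial time.
\smallskip

The result follows from Theorem~\ref{thm:known} and a general translation.

\smallskip
\textbf{Main Result 2.} For every hypergraph $H$ one can construct graphs $A_H\to B_H$ such that $\CSP(H)$ and the promise problem for $(A_H,B_H)$ reduce to each other in time polynomial in $H$ and the input. Every sandwich for $(A_H,B_H)$ has treewidth at least $\ghw(H)-1$.
\smallskip

So any classification of promise problems on graphs has to include the classification of hypergraph CSPs of unbounded arity. The graph $A_H$ differs from $B_H$ in that adjacency is relaxed to being joined by a walk of bounded length. An algorithm can then group the elements of $X$ into clusters of small radius and treat each cluster as one value.

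The clusters depend on $X$ in a non-monotone way, and our last result shows that something of this kind is needed. A \emph{closed separator} for $(A,B)$ is a class of structures which is closed under homomorphisms, contains $B$, and contains only structures to which $A$ maps. Any Datalog query, ontology-mediated query or local consistency test that solves the promise problem defines one.

\smallskip
\textbf{Main Result 3.} For every closed separator $\K$ for $(A,B)$ there is a sandwich $C$ such that deciding $C\to Y$ reduces in linear time to deciding membership in $\K$.
\smallskip

By Grohe's theorem, the question therefore has a positive answer for closed separators, under the non-uniform version of $\FPT\neq\W$. The three main results themselves are unconditional. In particular, we make no use of the Exponential Time Hypothesis, which underlies the lower bounds for unbounded arity in \cite{Marx13,CGLP20,Feier22} and has recently been reported to be false (see \cite{MIT26}).

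Several ingredients come from earlier work. The hypergraphs behind Main Result~1 are, up to a small change, those of Grohe and Marx \cite{GM14}. The clustering step is a weighted form of the ball-growing construction of Awerbuch and Peleg \cite{AP90}. The passage to undirected graphs uses standard gadgets \cite{HP65,HN04}. The proof of Main Result~3 adapts the query-initial databases, added guards and product construction of \cite{Feier22}, which in turn builds on \cite{BFLP19}.

\section{Preliminaries}

\textbf{Structures, Homomorphisms.}
A \emph{schema} is a finite set of relation symbols of positive arity. A \emph{structure} $A$ is a finite set of facts over a schema, and $\dom(A)$ is the set of constants in these facts. Elements that occur in no fact would play no role, so we omit them. A \emph{graph} is a structure with one binary relation, which is symmetric and irreflexive. A \emph{homomorphism} from $A$ to $B$ is a map $\dom(A)\to\dom(B)$ that sends facts to facts. Structures $A$ and $B$ are \emph{equivalent} if $A\to B$ and $B\to A$. A \emph{core} is a structure all of whose endomorphisms are automorphisms. Every structure is equivalent to a subset of itself which is a core.

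A set of constants is \emph{guarded} in $A$ if they all occur in one fact of $A$. As in \cite{Feier22}, the \emph{kernel} $\kernel(A)$ is the set of constants that occur in at least two facts.

\smallskip
\textbf{Hypergraphs, Uniform CSPs.}
In a hypergraph $H=(V,E)$, the set $V$ and all edges are non-empty, and every vertex lies in an edge. An instance $\Phi$ of $\CSP(H)$ lists, for each $e\in E$, a set $\Phi_e$ of maps from $e$ to some set of values. A \emph{solution} is a map $s$ on $V$ with $s|_e\in\Phi_e$ for all $e\in E$. The size $\|\Phi\|$ includes the size of $H$.

\smallskip
\textbf{Structural Measures.}
A \emph{tree decomposition} of $H$ is a tree with a bag $\chi(t)\subseteq V$ for each node $t$, such that every edge is contained in a bag and the nodes whose bags contain a given vertex form a subtree. The \emph{treewidth} $\tw(H)$ is the least $w$ such that some decomposition has bags of size at most $w+1$. The \emph{generalized hypertree width} $\ghw(H)$ is the least $w$ such that, in some decomposition, each bag is covered by at most $w$ edges \cite{GLS03}. The \emph{fractional edge cover number} $\rho^*(H)$ is the least total weight of a non-negative weighting of $E$ in which the edges at each vertex have total weight at least $1$. Submodular width enters only through Theorem~\ref{thm:known}; see \cite{Marx13} for its definition.

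The treewidth of a structure is that of the hypergraph formed by its facts. The \emph{sandwich treewidth} $\stw(A,B)$ is the least treewidth of a sandwich for $(A,B)$. If a template is a homomorphic relaxation of a CSP template of bounded treewidth, in the terminology of \cite{ABD24}, then it has bounded sandwich treewidth.

\smallskip
\textbf{Parameterized Complexity.}
The parameter is $\|A\|+\|B\|$ for $\pPHom(\class{T})$, and the size of $H$ for $\pCSP(\class{H})$. A problem is \emph{fpt} if it is solvable in time $f(\kappa)\cdot n^{O(1)}$, where $\kappa$ is the parameter, $n$ is the input size and $f$ is computable. Reductions between promise problems map yes-instances to yes-instances and no-instances to no-instances. Running times refer to a random access machine.

The \emph{non-uniform version of $\FPT\neq\W$} \cite{DF99} states that there is no constant $c$ such that, for every $k$, the existence of a $k$-clique in an $n$-vertex graph can be decided in time $O(n^c)$. Here the algorithm and the hidden constant may depend on $k$.

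\section{Encoding Hypergraphs: Stretches, Clusters and Gadgets}
\label{sec:encoding}

Our aim is to transfer the following gap between two width measures to structures of arity two.

\begin{example}[after \cite{GM14}]\label{ex:GM}
For $m\geq 2$, let the vertices of $H_m$ be the $m$-element subsets of $\{1,\dots,2m-1\}$. For each $i\leq 2m-1$, let $H_m$ have the edge $e_i$ consisting of the subsets that contain $i$. Every vertex lies in $m$ edges. Giving each edge weight $1/m$ shows that $\rho^*(H_m)<2$.

Any two vertices intersect as sets, and so lie in a common edge. By the Helly property of subtrees, every tree decomposition has a bag containing all vertices. Edges $e_i$ with $i$ ranging over a set of size at most $m-1$ do not cover this bag, since the complement of that set has an $m$-element subset. Thus $\ghw(H_m)\geq m$.
\end{example}

Throughout this section we fix a hypergraph $H=(V,E)$, with $V=\{v_1,\dots,v_k\}$, and put $\ell=2k+2$. Section~\ref{sec:stretch} defines a pair of binary structures and reduces $\CSP(H)$ to its promise problem. Section~\ref{sec:clusters} gives the reverse reduction. Section~\ref{sec:gadgets} turns the structures into graphs.

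\subsection{Stretches}\label{sec:stretch}

Let $\sigma_H$ be the schema with a binary symbol $R_{e,v}$ for each $e\in E$ and $v\in e$. The \emph{incidence structure} of $H$ is
\[
I_H=\{R_{e,v}(e,v)\mid e\in E,\ v\in e\}.
\]
Let $v\in V$, and let $e_1,\dots,e_d$ be the edges containing $v$, in a fixed order. A \emph{$v$-tour from $u_0$ to $u_d$} is a structure of the form
\[
\{R_{e_i,v}(y_i,u_{i-1}),\ R_{e_i,v}(y_i,u_i)\mid 1\leq i\leq d\},
\]
where the constants $u_0,\dots,u_d,y_1,\dots,y_d$ are distinct.

\begin{definition}
The \emph{stretch} $S_H$ is obtained from $I_H$ by replacing each fact $R_{e,v}(e,v)$ with a chain of $\ell$ consecutive $v$-tours, leading from $v$ to a constant $z_{e,v}$, together with the fact $R_{e,v}(e,z_{e,v})$. All constants of the chain other than $v$ are fresh.
\end{definition}

In each $v$-tour, map the constants $u_i$ to $v$ and $y_i$ to $e_i$. Together with the identity on $E$, this shows that $S_H\to I_H$.

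For an instance $\Phi$ of $\CSP(H)$, define
\[
X_\Phi=\{R_{e,v}((e,t),(v,t(v)))\mid e\in E,\ t\in\Phi_e,\ v\in e\}.
\]

\begin{lemma}\label{lem:from-csp}
If $\Phi$ has a solution, then $I_H\to X_\Phi$. If $S_H\to X_\Phi$, then $\Phi$ has a solution.
\end{lemma}

\begin{proof}
A solution $s$ gives the homomorphism $v\mapsto(v,s(v))$, $e\mapsto(e,s|_e)$.

Conversely, let $g\colon S_H\to X_\Phi$. The relation symbols force $g(v)=(v,s(v))$ for some value $s(v)$, and $g(e)=(e,t_e)$ for some $t_e\in\Phi_e$. In $X_\Phi$, the first argument of a fact with a given symbol determines the second. Hence $g(u_{i-1})=g(u_i)$ at every step of every tour, and so $g(z_{e,v})=g(v)$. The fact $R_{e,v}(e,z_{e,v})$ now gives $t_e(v)=s(v)$. Thus $s|_e=t_e\in\Phi_e$ for all $e$. \qed
\end{proof}

\subsection{Clusters}\label{sec:clusters}

In an arbitrary $\sigma_H$-structure, a constant that plays the role of an edge $e$ may have many $R_{e,v}$-successors for each $v\in e$. Listing all combinations of them is too expensive. We therefore merge nearby successors into clusters, so that few combinations of clusters remain.

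Let $(N_u)_{u\in Z}$ be a finite family of subsets of a finite set $U$. Call $u,u'\in Z$ \emph{adjacent} if $N_u\cap N_{u'}\neq\emptyset$, and measure distances in the resulting graph. For $Y\subseteq Z$, write $N_Y=\bigcup_{u\in Y}N_u$. Weights of sets are sums of weights of elements.

\begin{lemma}\label{lem:balls}
Let $n\geq2$ be an integer, let $\lambda=n^{1/k}$, and let $w$ assign non-negative integer weights to $U$, with $w(U)\leq n^2$. In polynomial time, one can partition $Z$ into clusters and choose a centre in each, such that:
\begin{enumerate}
\item every element is at distance at most $\ell$ from the centre of its cluster;
\item $\sum_{Y}w(N_Y)\leq\lambda\cdot w(U)$, where $Y$ ranges over the clusters.
\end{enumerate}
\end{lemma}

\begin{proof}
While there is an unassigned element $u$, do the following. Put $Y_0=\{u\}$, and obtain $Y_{i+1}$ from $Y_i$ by adding all unassigned elements adjacent to a member of $Y_i$. Take the least $i$ with
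\[
w(N_{Y_{i+1}})\leq\lambda\cdot w(N_{Y_i}).
\]
Such an $i$ exists because the sequence stabilizes, and the inequality can be tested on $k$-th powers. Make $Y_{i+1}$ a cluster with centre $u$, and call $N_{Y_i}$ its \emph{inner set}.

If $i\geq1$, then the inequality fails at $0,\dots,i-1$. So $w(N_{Y_1})\geq1$ and $\lambda^{i-1}\leq w(N_{Y_i})\leq n^2$. Therefore $i+1\leq 2k+2$, which proves Point~(1).

If $u'$ is still unassigned after this step, then $N_{u'}$ is disjoint from $N_{Y_i}$. Hence the inner sets of different clusters are disjoint. Summing the displayed inequality over all clusters proves Point~(2). \qed
\end{proof}

We apply the lemma once for each vertex of $H$. The weights record how many combinations of clusters have been created so far.

\begin{lemma}\label{lem:to-csp}
Given $H$ and a $\sigma_H$-structure $X$, one can compute in polynomial time an instance $\Phi_X$ of $\CSP(H)$ such that:
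\begin{enumerate}
\item if $I_H\to X$, then $\Phi_X$ has a solution;
\item from any solution of $\Phi_X$, a homomorphism $S_H\to X$ can be computed in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=E\times\dom(X)$, $n=|U|+2$ and $\lambda=n^{1/k}$. For $v\in V$, let $U_v=\{(e,y)\in U\mid v\in e\}$. Call a constant $u$ a \emph{$v$-candidate} if, for every edge $e\ni v$, some fact $R_{e,v}(y,u)$ is in $X$. For a $v$-candidate $u$, put
\[
N^v_u=\{(e,y)\in U_v\mid R_{e,v}(y,u)\in X\}.
\]
This set is non-empty.

Start with the weight $w_0=1$ on every element of $U$. For $j=1,\dots,k$, let $v=v_j$ and apply Lemma~\ref{lem:balls} to the family $(N^v_u)$ of subsets of $U_v$, with weights $w_{j-1}$. This partitions the $v$-candidates into \emph{$v$-clusters}. For $(e,y)\in U_v$, let $\Lambda_v(e,y)$ be the set of $v$-clusters $Y$ with $(e,y)\in N^v_Y$, and put
\[
w_j(e,y)=w_{j-1}(e,y)\cdot|\Lambda_v(e,y)|.
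\]
Outside $U_v$, put $w_j=w_{j-1}$. Then
\[
w_j(U_v)=\sum_Y w_{j-1}(N^v_Y)\leq\lambda\cdot w_{j-1}(U_v).
\]
By induction, $w_j(U)\leq\lambda^j|U|\leq n^2$. In particular, the hypothesis of Lemma~\ref{lem:balls} holds at every step.

The values of a variable $v$ in $\Phi_X$ are the $v$-clusters, and the constraint for $e$ is
\[
(\Phi_X)_e=\bigcup_{y\in\dom(X)}\ \prod_{v\in e}\Lambda_v(e,y).
\]
The product for $(e,y)$ has exactly $w_k(e,y)$ elements. So there are at most $n^2$ tuples in total, and they can be listed in polynomial time.

For Point~(1), let $g\colon I_H\to X$. Then $g(v)$ is a $v$-candidate; let $s(v)$ be its cluster. For $v\in e$ we have $(e,g(e))\in N^v_{g(v)}$, and so $s(v)\in\Lambda_v(e,g(e))$. Thus $s$ is a solution.

For Point~(2), we first show that if $u$ and $u'$ are adjacent $v$-candidates, then a $v$-tour maps to $X$ with $u_0\mapsto u$ and $u_d\mapsto u'$. This includes the case $u=u'$. Choose $(e_i,y)\in N^v_u\cap N^v_{u'}$. Map $u_0,\dots,u_{i-1}$ to $u$, map $u_i,\dots,u_d$ to $u'$, and map $y_i$ to $y$. For $j<i$, map $y_j$ to an $R_{e_j,v}$-predecessor of $u$, and for $j>i$, to one of $u'$. These exist because $u$ and $u'$ are candidates. It follows that a chain of $\ell$ tours can be mapped between any two $v$-candidates at distance at most $\ell$.

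Now let $s$ be a solution. Map each $v\in V$ to the centre of $s(v)$. Map each $e\in E$ to a constant $y_e$ such that $s(v)\in\Lambda_v(e,y_e)$ for all $v\in e$. For each $v\in e$ there is then some $u\in s(v)$ with $R_{e,v}(y_e,u)\in X$, and we map $z_{e,v}$ to $u$. As $u$ is within distance $\ell$ of the centre of $s(v)$, the map extends to the chain from $v$ to $z_{e,v}$. Different chains share no fresh constants, so these extensions together form a homomorphism $S_H\to X$. \qed
\end{proof}

\subsection{Gadgets}\label{sec:gadgets}

Call a $\sigma_H$-structure \emph{two-sorted} if no constant occurs both as a first and as a second argument. The structures $I_H$, $S_H$ and $X_\Phi$ are two-sorted. We encode such structures as graphs in two steps.

First, number the symbols of $\sigma_H$ as $R_1,\dots,R_q$. Let $P_i$ be the oriented path consisting of $i+1$ forward arcs, one backward arc and $q+2-i$ forward arcs. For a two-sorted $X$, obtain a digraph $Q(X)$ by replacing each fact $R_i(x,y)$ with a fresh copy of $P_i$ from $x$ to $y$.

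Second, we use the following classical result \cite{HP65}; see also \cite[Section~4.4]{HN04}. For a graph $J$ with two distinguished vertices $j,j'$, let $Q*J$ be obtained from a digraph $Q$ by replacing each arc $(x,y)$ with a fresh copy of $J$ in which $j=x$ and $j'=y$. There is a fixed connected $J$ with this property: for loopless digraphs $Q,Q'$ without isolated vertices, every homomorphism $Q*J\to Q'*J$ restricts to a homomorphism $Q\to Q'$, and maps the copy of $J$ on each arc to the copy on the image of that arc.

Put $\Gamma(X)=Q(X)*J$. The \emph{gadget} of a fact $R_i(x,y)$ is its copy of $P_i*J$ in $\Gamma(X)$, and $x,y$ are its \emph{ends}. Gadgets are connected and meet only in their ends. Clearly, $X\to X'$ implies $\Gamma(X)\to\Gamma(X')$.

\begin{lemma}\label{lem:gadgets}
\begin{enumerate}
\item If $X$ and $X'$ are two-sorted, then every homomorphism $\Gamma(X)\to\Gamma(X')$ restricts to a homomorphism $f\colon X\to X'$, and maps the gadget of each fact $\varphi$ into the gadget of $f(\varphi)$.
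\item Given $H$ and a structure $G$ with one binary relation, one can compute in polynomial time a $\sigma_H$-structure $G^\Gamma$ such that, for every two-sorted $X$, we have $\Gamma(X)\to G$ iff $X\to G^\Gamma$. A homomorphism $X\to G^\Gamma$ can be extended to a homomorphism $\Gamma(X)\to G$ in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
By the property of $J$, it suffices to prove Point~(1) for homomorphisms $Q(X)\to Q(X')$. Assign level $0$ to the first arguments of facts and level $q+2$ to the second arguments. This extends to all vertices so that each arc goes up by one level, and the inner vertices of the paths receive levels between $1$ and $q+1$.

A homomorphism from $P_i$ to $Q(X')$ shifts all levels by the same amount. Since $P_i$ uses all levels, this amount is $0$. The inner vertices of $P_i$ form a connected set, so they go to inner vertices of a single copy of some $P_{i'}$, and the ends go to the corresponding ends. The longest directed path leaving the start of $P_i$ has $i+1$ arcs, so $i\leq i'$. The longest directed path entering its end has $q+2-i$ arcs, so $i\geq i'$. Hence $i=i'$, as required.

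For Point~(2), put $R_i(x,y)$ into $G^\Gamma$ iff $P_i*J$ maps to $G$ with its ends sent to $x$ and $y$. The equivalence holds because gadgets meet only in their ends. As $J$ is fixed, we can list all homomorphisms from $J$ to $G$ in polynomial time, and thus compute the binary relation $F$ formed by the images of $(j,j')$. The relation $R_i$ is the composition of $i+1$ copies of $F$, the inverse of $F$, and $q+2-i$ copies of $F$. Witnesses can be stored while composing. \qed
\end{proof}

\section{Main Results}

We now combine the constructions of Section~\ref{sec:encoding}. For a hypergraph $H$, put
\[
A_H=\Gamma(S_H),\qquad B_H=\Gamma(I_H).
\]
These graphs are computable from $H$ in polynomial time, and $A_H\to B_H$. The vertices and edges of $H$ are among the vertices of $B_H$, so $H$ can be read off $B_H$. For an r.e.\ class $\class{H}$, let $\class{T}_{\class{H}}$ be the template $\{(A_H,B_H)\mid H\in\class{H}\}$.

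\subsection{Equivalence with Uniform CSPs}

\begin{theorem}[Main Result 2]\label{thm:equivalence}
Let $H$ be a hypergraph.
\begin{enumerate}
\item From $H$ and an instance $\Phi$ of $\CSP(H)$, one can compute in polynomial time a graph $G$ such that $B_H\to G$ if $\Phi$ has a solution, and $A_H\not\to G$ otherwise.
\item From $H$ and a structure $G$ with one binary relation, one can compute in polynomial time an instance $\Phi$ of $\CSP(H)$ which has a solution if $B_H\to G$. Every solution of $\Phi$ yields a homomorphism $A_H\to G$ in polynomial time.
\item $\stw(A_H,B_H)\geq\ghw(H)-1$.
\end{enumerate}
In particular, for every r.e.\ class $\class{H}$, the problems $\pCSP(\class{H})$ and $\pPHom(\class{T}_{\class{H}})$ are equivalent under fpt-reductions that run in polynomial time.
\end{theorem}

\begin{proof}
For Point~(1), take $G=\Gamma(X_\Phi)$. If $\Phi$ has a solution, then $I_H\to X_\Phi$ by Lemma~\ref{lem:from-csp}, and so $B_H\to G$. If $A_H\to G$, then $S_H\to X_\Phi$ by Lemma~\ref{lem:gadgets}(1), and so $\Phi$ has a solution by Lemma~\ref{lem:from-csp}.

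For Point~(2), let $X=G^\Gamma$ and take $\Phi=\Phi_X$. If $B_H\to G$, then $I_H\to X$ by Lemma~\ref{lem:gadgets}(2), and so $\Phi$ has a solution by Lemma~\ref{lem:to-csp}. By the same two lemmas, a solution yields a homomorphism $S_H\to X$, and from it a homomorphism $A_H\to G$.

For Point~(3), let $g\colon A_H\to C$ and $g'\colon C\to B_H$ be homomorphisms. Take a tree decomposition of $C$ with bags $\chi(t)$ of size at most $w+1$. For $v\in V$, let $W_v$ be the set of vertices of $A_H$ in gadgets of facts whose symbol has the form $R_{e,v}$. Define $W'_v$ in the same way in $B_H$. The set $W_v$ is connected and contains every edge $e\ni v$ as a vertex. By Lemma~\ref{lem:gadgets}(1), we have $g'(g(W_v))\subseteq W'_v$.

For each vertex $z$ of $B_H$, the set $\{v\mid z\in W'_v\}$ is contained in an edge of $H$. Indeed, if $z$ is some $e\in E$, then the set equals $e$, and otherwise it is a singleton. On the same tree, define new bags
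\[
\chi'(t)=\{v\in V\mid g(W_v)\cap\chi(t)\neq\emptyset\}.
\]
As $g(W_v)$ is connected in $C$, the nodes whose new bags contain $v$ form a subtree. If $g(e)\in\chi(t)$, then $e\subseteq\chi'(t)$. So the new bags form a tree decomposition of $H$. Finally,
\[
\chi'(t)\subseteq\bigcup_{x\in\chi(t)}\{v\mid g'(x)\in W'_v\},
\]
and the right-hand side is covered by at most $w+1$ edges. Hence $\ghw(H)\leq w+1$. \qed
\end{proof}

\subsection{Tractable Templates of Unbounded Sandwich Treewidth}

\begin{theorem}[Main Result 1]\label{thm:counterexample}
Let $\class{T}=\{(A_{H_m},B_{H_m})\mid m\geq2\}$, with $H_m$ as in Example~\ref{ex:GM}. Then $\stw(A_{H_m},B_{H_m})\geq m-1$, and $\pPHom(\class{T})$ is solvable in polynomial time. Moreover, whenever $B_{H_m}\to G$, the algorithm outputs a homomorphism $A_{H_m}\to G$.
\end{theorem}

\begin{proof}
The lower bound follows from Theorem~\ref{thm:equivalence}(3) and $\ghw(H_m)\geq m$. Given an input $(A_{H_m},B_{H_m},G)$, compute the instance $\Phi$ of Theorem~\ref{thm:equivalence}(2). Since $\rho^*(H_m)<2$, Theorem~\ref{thm:known}(1) solves $\Phi$ in polynomial time. If $\Phi$ has no solution, then $B_{H_m}\not\to G$ and we reject. Otherwise we obtain a homomorphism $A_{H_m}\to G$ and accept. \qed
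\end{proof}

The decision algorithm does not depend on the names of the vertices: $m$ is determined by the number of vertices of $B_{H_m}$. Theorem~\ref{thm:known}(2) provides further tractable templates in the same way.

\begin{corollary}
Let $\class{H}$ be an r.e.\ class of bounded submodular width and unbounded generalized hypertree width. Then $\class{T}_{\class{H}}$ has unbounded sandwich treewidth and $\pPHom(\class{T}_{\class{H}})$ is fpt. In particular, the question of \cite{ABD24} has a negative answer unless $\FPT=\W$.
\end{corollary}

\section{Revisiting the Treewidth Criterion}

Every sandwich $C$ for $(A,B)$ defines the closed separator $\{X\mid C\to X\}$. We show that no other closed separator is easier than all of these.

\begin{theorem}[Main Result 3]\label{thm:closed}
Let $\K$ be a closed separator for $(A,B)$, over a schema of any arity. There are a core $C$ with $A\to C\to B$ and a linear-time computable map $Y\mapsto X_Y$ such that $C\to Y$ iff $X_Y\in\K$.
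\end{theorem}

If $A$ is empty we can take $C=A$ and $X_Y=B$, so assume that it is not. It would be convenient to start from a member of $\K$ that is minimal in the homomorphism order, but there may be none.

\begin{example}
Let $\K$ be the class of digraphs that contain a directed cycle. If $X$ contains a directed cycle of length $n$, then the directed cycle of length $2n$ maps to $X$, but $X$ does not map to it. So $\K$ has no minimal member.
\end{example}

Following the treatment of query-initial databases in \cite{Feier22}, we minimize a finite invariant instead. A \emph{pattern} is a structure $C$ with $A\to C$ and $|\kernel(C)|\leq|\dom(A)|$. The structure $A$ is a pattern, and so is the core of any pattern.

There are only finitely many core patterns up to isomorphism. Indeed, suppose two facts differ only by a renaming of their constants outside the kernel. Then one can be mapped to the other while fixing all remaining facts, which is impossible in a core. This bounds the number of facts in terms of $A$ and the schema.

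Choose $D\in\K$ with $D\to B$ such that the set of core patterns that map to $D$ is minimal under inclusion. This is possible since $B\in\K$, and the set is non-empty since $A\to D$. By minimality:
\begin{equation}\label{eq:initial}
\text{if $X\in\K$ and $X\to D$, then every pattern that maps to $D$ maps to $X$.}
\end{equation}
Among the core patterns that map to $D$, choose $C$ maximal in the homomorphism order. Then $A\to C\to D\to B$. Put $K=\kernel(C)$.

\begin{lemma}\label{lem:guards}
Let $h\colon C\to D$ be a homomorphism. Then $h$ is injective on $K$. Moreover, for every fact $\psi$ of $D$, the set $\{a\in K\mid h(a)\text{ occurs in }\psi\}$ is guarded in $C$.
\end{lemma}

\begin{proof}
By the choice of $C$, every pattern $C'$ with $C\to C'\to D$ satisfies $C'\to C$.

Suppose $h(a)=h(a')$ for distinct $a,a'\in K$. Identify $a$ and $a'$ in $C$ to obtain $C'$. The kernel of $C'$ lies in the image of $K$, so $C'$ is a pattern, and $C\to C'\to D$. Thus $C'\to C$. This gives a non-injective endomorphism of the core $C$, a contradiction.

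Now let $\psi$ be a fact of $D$. Obtain $\psi'$ from $\psi$ by replacing $h(a)$ with $a$ for each $a\in K$, and every other constant with a fresh copy. Then $C'=C\cup\{\psi'\}$ has kernel $K$, and $h$ extends to a homomorphism $C'\to D$. So there is a homomorphism $f\colon C'\to C$. Its restriction to $C$ is an automorphism. After composing with the inverse of this automorphism, we may assume that $f$ is the identity on $\dom(C)$. Then $f(\psi')$ is a fact of $C$ that contains the given set. \qed
\end{proof}

A second minimization singles out a copy of $C$ in $D$ that cannot be avoided.

\begin{lemma}\label{lem:lift}
There are $X\in\K$ and homomorphisms $p\colon X\to D$ and $h\colon C\to D$ with the following property. For every $X'\in\K$ and every homomorphism $\pi\colon X'\to X$, there is a homomorphism $g\colon C\to X'$ with $p\circ\pi\circ g=h$.
\end{lemma}

\begin{proof}
For $X\in\K$ and $p\colon X\to D$, let $L(X,p)=\{p\circ g\mid g\colon C\to X\}$. This is a subset of the finite set of homomorphisms from $C$ to $D$, and it is non-empty by~\eqref{eq:initial}. Choose $(X,p)$ with $L(X,p)$ minimal under inclusion, and take any $h\in L(X,p)$. For $X'$ and $\pi$ as in the statement, $L(X',p\circ\pi)\subseteq L(X,p)$. By minimality the two sets are equal, so $h\in L(X',p\circ\pi)$. \qed
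\end{proof}

The reduction is a product of $X$ with the input, taken along this copy of $C$.

\begin{proof}[of Theorem~\ref{thm:closed}]
Fix $X$, $p$ and $h$ as in Lemma~\ref{lem:lift}. For $x\in\dom(X)$, put $\kappa(x)=a$ if $a\in K$ and $p(x)=h(a)$, and leave $\kappa(x)$ undefined if there is no such $a$. For a fact $\psi$ of $X$, let $T_\psi$ be the set of values of $\kappa$ on the constants of $\psi$. By Lemma~\ref{lem:guards}, $\kappa$ is well defined and $T_\psi$ is guarded in $C$.

Let $Y$ be an input structure. For a guarded set $T\subseteq K$, let $\mathsf{Sol}(T)$ consist of the maps $t\colon T\to\dom(Y)$ such that, for every fact $\varphi$ of $C$, the restriction of $t$ to the constants that occur in $\varphi$ extends to a homomorphism $\{\varphi\}\to Y$. Some fact of $C$ contains all of $T$, so $|\mathsf{Sol}(T)|\leq|Y|$. The set can be computed in linear time, by a fixed number of selections, projections and semijoins.

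For $\psi\in X$ and $t\in\mathsf{Sol}(T_\psi)$, obtain a fact $\psi^t$ by replacing each constant $x$ of $\psi$ with $(x,t(\kappa(x)))$ if $\kappa(x)$ is defined, and with $(x,*)$ otherwise. Let $X_Y$ consist of all facts $\psi^t$. As $X$ is fixed, $X_Y$ is computable in linear time. Projection to the first component is a homomorphism $\pi\colon X_Y\to X$.

`$\Rightarrow$': Let $s\colon C\to Y$. Then $s|_T\in\mathsf{Sol}(T)$ for every guarded $T\subseteq K$. Map $x$ to $(x,s(\kappa(x)))$ if $\kappa(x)$ is defined, and to $(x,*)$ otherwise. This is a homomorphism $X\to X_Y$. Since $X\in\K$ and $\K$ is closed under homomorphisms, $X_Y\in\K$.

`$\Leftarrow$': Let $X_Y\in\K$. Lemma~\ref{lem:lift} gives $g\colon C\to X_Y$ with $p\circ\pi\circ g=h$. For $a\in K$ we have $\kappa(\pi(g(a)))=a$, so the second component of $g(a)$ is a constant of $Y$; call it $s(a)$. Let $\varphi$ be a fact of $C$, and write $g(\varphi)=\psi^t$. Every $a\in K$ that occurs in $\varphi$ lies in $T_\psi$ and satisfies $s(a)=t(a)$. By the definition of $\mathsf{Sol}(T_\psi)$, the restriction of $s$ to these constants extends to a homomorphism $\{\varphi\}\to Y$. Each constant outside $K$ occurs in only one fact of $C$. So these extensions are compatible, and together they give $C\to Y$. \qed
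\end{proof}

Grohe's reduction can now be used as a black box. We need it for one core at a time.

\begin{theorem}[\cite{Grohe07}; see also {\cite[Section~3]{ABD24}}]\label{thm:grohe}
There are functions $w$ and $d$ with the following property. Let $C$ be a core of arity at most $r$ with $\tw(C)\geq w(k)$. From an $n$-vertex graph $G$, one can compute in time $O(n^{d(r)})$ a structure $Y$ such that $C\to Y$ iff $G$ has a $k$-clique. The hidden constant depends on $C$ and $k$.
\end{theorem}

\begin{corollary}\label{cor:closed}
Assume the non-uniform version of $\FPT\neq\W$. For every template $\class{T}$, the following are equivalent:
\begin{enumerate}
\item there is a constant $c$ such that every pair in $\class{T}$ has a closed separator decidable in time $O(\|X\|^c)$;
\item $\class{T}$ has bounded sandwich treewidth.
\end{enumerate}
\end{corollary}

\begin{proof}
Direction `$2\Rightarrow1$' holds because, for a fixed $C$, whether $C\to X$ can be decided in polynomial time with an exponent that depends only on $\tw(C)$ \cite{DKV02}.

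For `$1\Rightarrow2$', let $r$ bound the arities in $\class{T}$, let $c\geq1$, and suppose that the sandwich treewidth is unbounded. For each $k$, choose a pair with $\stw(A,B)\geq w(k)$ and a closed separator as in Point~(1). The core $C$ from Theorem~\ref{thm:closed} is a sandwich, so $\tw(C)\geq w(k)$. Composing the reductions of Theorems~\ref{thm:grohe} and~\ref{thm:closed} decides the existence of a $k$-clique in time $O(n^{c\cdot d(r)})$. The exponent does not depend on $k$, which contradicts the assumption. \qed
\end{proof}

Under this assumption, the template of Theorem~\ref{thm:counterexample} is solvable in polynomial time, but not by any fpt algorithm whose positive answers are preserved under homomorphisms of the input structure. The same restriction applies to approximating the clique number. The pair $(K_g,K_k)$ of cliques, with $2\leq g\leq k$, has sandwich treewidth $g-1$. So no such algorithm distinguishes graphs with a $k$-clique from graphs without a $g(k)$-clique, for any unbounded computable function $g$ with $g(k)\leq k$.

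\section{Conclusions and Future Work}

We have shown that sandwiches of bounded treewidth do not account for all tractable left-hand side restricted promise CSPs, already for undirected graphs. These problems contain all hypergraph CSPs of unbounded arity, and so inherit the algorithms based on fractional edge covers and submodular width. For closed separators, on the other hand, a conjunctive query between $A$ and $B$ is always optimal, and the treewidth criterion is recovered.

We do not obtain a classification of all templates for unrestricted algorithms. By Theorem~\ref{thm:equivalence}, it would have to cover hypergraph CSPs, and it would also have to decide the parameterized approximability of the clique number for all ratios. Two more specific questions remain. Our lower bound on the sandwich treewidth in Theorem~\ref{thm:counterexample} is logarithmic in the size of the pair, and we do not know whether a tractable template can reach a polynomial bound. Also, the choices of $D$ and $X$ in the proof of Theorem~\ref{thm:closed} are not effective. This is why Corollary~\ref{cor:closed} uses a non-uniform assumption, and we leave open whether $\FPT\neq\W$ suffices when the separators are decided by a single fpt algorithm.

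\end{document}
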